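\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rent}{\operatorname{Rent}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Pcut}{\Pi^{\mathrm{cut}}}
\newcommand{\Pall}{\Pi^{\mathrm{all}}}
\newcommand{\Plf}{\Pi^{\mathrm{lf}}}

\title{Forecast Rents Beyond Cutoff Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm wants to base an expansion decision on the forecast of a manager who
has a private stake in it. What does honest reporting cost? Cowgill (2026)
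prices cutoff rules when demand has two states. We price every approval
rule, randomized or not, with any finite number of states. The wider class
matters. The best cutoff can earn an arbitrarily small share of optimal
profit, even with two states and a stake independent of the forecast.
Against contracts that never expose the firm to an expected loss, cutoffs
secure the share $1/e$, and no larger constant is valid.
\end{abstract}

\section{Introduction}

A manager knows more than her firm about future demand. She also knows how
much an expansion would benefit her. The firm asks for both pieces of
information, decides whether to expand, and ties her pay to realized demand.
How much rent does a given approval policy require, and which policies should
the firm consider?

\citet[Theorem~2]{cowgill} answers the first question under two restrictions.
Demand is either high or low, and the firm uses a \emph{cutoff rule}, under
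which approval requires a forecast-dependent minimum stake. The rent is then a
weighted sum of the cutoff's upward bends. He also gives sufficient conditions
for a cutoff to be optimal among all mechanisms. He leaves open whether
lotteries ever do better.

We remove both restrictions. With two states, the rent of any approval rule
has a closed form (Theorem~\ref{thm:two}). View the rule as a lottery over
ordered cutoffs and add up their curvatures, starting from the lowest cutoff.
At each forecast, the firm pays for the largest partial sum. Cowgill's formula
is the case of a single cutoff.

With more states, no formula that prices each bend separately can be correct
(Proposition~\ref{prop:nonlocal}). The rent nevertheless has an exact
expression (Theorem~\ref{thm:many}). Imagine that the manager reaches her
forecast by learning in steps, and charge each step the largest Jensen gap it
creates in a cumulative cutoff. The rent is the supremum of the expected total
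charge over all ways of learning. Both theorems extend to choices among
several projects.

We then determine how much the firm can lose by using cutoffs. Keep the two
states, the payoffs, and the type space of Cowgill's running example. There
are independent stakes and forecasts, with smooth positive densities, for
which the best cutoff earns an arbitrarily small share of optimal profit
(Theorem~\ref{thm:gap}). The superior contract accepts losses on some managers
to profit from others. This feature is essential. If none of a contract's
offers loses money at any forecast, some cutoff earns at least $1/e$ of its
profit, whatever the type distribution and the number of states. The constant
is sharp already with three states (Theorem~\ref{thm:e}).

\paragraph{Related literature.}
The model, the notion of rent, and the curvature weight are Cowgill's. His
appendix reduces the two-state rent of a randomized rule to a program with a
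continuum of convexity constraints, which it does not solve. Our
Lemma~\ref{lem:impl} restates that reduction for any number of states, and
Theorem~\ref{thm:two} builds on his proof for cutoffs. The underlying
incentive arguments come from \citet{myerson} and \citet{rochet}.
\citet{luz} and \citet{albert} study screening when beliefs do not determine
values.

The idea of summing Jensen gaps along martingales is due to
\citet[Lemma~2.4]{kkv}, who use it to recognize differences of convex
functions; see also \citet{bn}. A recent preprint
(arXiv:2612.43029, Appendix~C) derives an exact identity from their criterion,
using trees that run from a fixed prior to full revelation.
Theorem~\ref{thm:many} treats a family of one-sided constraints and a general
distribution of posteriors. It can be read as a discrete counterpart of the
transport duality of \citet{tt}. We prove it directly.

Lotteries do not help a seller who screens a single value
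\citep{myerson,rz}. With several goods and correlated values, they can raise
revenue by an unbounded factor \citep{bckw,hn}. We borrow from those
constructions the use of types at many scales. Our example has one decision,
independent coordinates, and a deterministic benchmark that may use infinitely
many offers. \citet{dfk} bound the gain from randomization in auctions with
correlated bidders. \citet{fllt} show that ruling out payments to the buyer,
together with regularity, bounds the gain from concealing a signal. Our
loss-free condition is analogous to theirs, but we bound a different gain and
need no regularity.

Section~\ref{sec:setup} describes the model, and Section~\ref{sec:impl} gives
the incentive constraints. Section~\ref{sec:cost} prices approval rules.
Section~\ref{sec:cutoffs} compares cutoffs with general contracts. All proofs
are in the appendix.

\section{Setup}\label{sec:setup}

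The state $\omega$ lies in a finite set $\Omega$ and is verified after the
decision. Expansion gives the firm $v(\omega)$ and gives the manager her stake
$\theta\in\Theta=[\underline\theta,\bar\theta]$. Without expansion, both
receive zero before transfers. The manager privately knows $\theta$ and a
forecast $p\in\cP\subseteq\Delta(\Omega)$, which is the law of $\omega$ given
her type. The set $\cP$ is convex, open in its affine hull, and of dimension
$d\ge1$. With two states, we identify $p$ with the probability of high demand,
so $\cP$ is an open interval.

Write $V(p)=p\cdot v$. Let $H$ be the law of $(\theta,p)$, let $G$ be the law
of $p$, and let $\mu\in\cP$ be the mean of $G$. We do not assume that either
law has a density.

A mechanism measurably assigns to each report $r\in\Theta\times\cP$ an approval
probability $x(r)\in[0,1]$ and payments $t(r)\in\R^\Omega$ to the firm. It is
\emph{feasible} if, for all types $(\theta,p)$ and reports $r$,
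\[
U(\theta,p):=\theta x(\theta,p)-p\cdot t(\theta,p)
\ \ge\ \max\{0,\ \theta x(r)-p\cdot t(r)\}.
\]
Its profit is $\int[(\theta+V)x-U]\,dH$, which may be $-\infty$. Its
\emph{floor} is $R(p)=U(\underline\theta,p)$.

\begin{definition}[Rent]
$\Rent(x)$ is the infimum of $\int R\,dG$ over feasible mechanisms with
approval rule $x$. It is $+\infty$ if there are none.
\end{definition}

A firm that observed the forecast could set the floor to zero. Thus
$\Rent(x)$ is what it pays for not observing the forecast, holding the
approval rule fixed.

\section{Implementability of Approval Rules}\label{sec:impl}

Truthful stake reports require $x(\cdot,p)$ to be nondecreasing, so we
consider only such rules. The envelope formula gives $U=R+A_x$, where
$A_x(\theta,p)=\int_{\underline\theta}^{\theta}x(z,p)\,dz$. For $a\in[0,1]$,
define the \emph{cumulative cutoff}
\begin{equation}\label{eq:Gamma}
\Gamma_x(a,p):=\max_{\theta\in\Theta}\{a\theta-A_x(\theta,p)\}.
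\end{equation}
The rule is a lottery over the cutoffs
$c_x(z,p)=\inf\{\theta:x(\theta,p)\ge z\}$, with $z$ uniform on $(0,1)$ and
$\inf\emptyset=\bar\theta$. In these terms,
$\Gamma_x(a,p)=\int_0^a c_x(z,p)\,dz$. A single cutoff $c$ has
$\Gamma_x(a,p)=ac(p)$, and we write $\Rent(c)$ for its rent.

Call $R:\cP\to[0,\infty)$ \emph{admissible} for $x$ if $R-\Gamma_x(a,\cdot)$
is convex for every $a\in[0,1]$. Since $\Gamma_x(0,\cdot)=0$, an admissible
$R$ is itself convex.

\begin{lemma}[Implementing floors; Cowgill for two states]\label{lem:impl}
A function $R$ is the floor of a feasible mechanism with rule $x$ if and only
if it is admissible for $x$.
\end{lemma}

\section{The Cost of Implementing a Rule}\label{sec:cost}

\subsection{Two States}

Following Cowgill, let $K_\mu(p,z)=(z-p)_+$ for $z<\mu$ and
$K_\mu(p,z)=(p-z)_+$ for $z\ge\mu$. The weight on a bend at $z$ is
$J_G(z)=\int K_\mu(p,z)\,dG(p)$.

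A function is \emph{locally DC} if it is a difference of convex functions on
each compact subinterval. Its second distributional derivative is then locally
a signed measure. When every $\Gamma_x(a,\cdot)$ is locally DC, define the
\emph{curvature of the rule} by
\begin{equation}\label{eq:kappa}
\kappa_x(E):=\sup\sum_{i}\bigl(D^2\Gamma_x(a_i,\cdot)\bigr)_+(E_i).
\end{equation}
The supremum runs over finite Borel partitions $(E_i)$ of $E$ and numbers
$a_i\in[0,1]$.

\begin{theorem}[Rent with two states]\label{thm:two}
With two states, a rule $x$ has a feasible implementation if and only if every
$\Gamma_x(a,\cdot)$ is locally DC and the measure $\kappa_x$ is finite on
compact subsets of $\cP$. In that case,
\[
\Rent(x)=\int_{\cP}J_G\,d\kappa_x\in[0,\infty],
\]
and the admissible floor $R^x(p)=\int K_\mu(p,z)\,d\kappa_x(z)$ has this
expected cost.
\end{theorem}

The floor must bend upward at least as much as each cumulative cutoff. On an
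interval, the firm can choose the floor's curvature freely at each forecast,
so it meets the largest requirement exactly. For a lottery that uses $C^2$
cutoffs $c_1\le\dots\le c_m$ with probabilities $\alpha_1,\dots,\alpha_m$,
the formula becomes
\begin{equation}\label{eq:finite}
\Rent(x)=\int_{\cP}J_G(z)\,\max_{0\le j\le m}\ \sum_{i\le j}\alpha_i c_i''(z)\,dz.
\end{equation}

\paragraph{Example: the order of the bends.}
Let $\Theta=[0,1]$ and let $p$ be uniform on $(0,1)$, so
$\int J_G(z)\,dz=1/24$. Cowgill observes that the zero floor cannot implement a
fair lottery over $\frac12\pm p(1-p)$. By \eqref{eq:finite}, its rent is
$1/24$. Now take a fair lottery over $p(1-p)$ and $1-p(1-p)$. The mean cutoff
is again $\frac12$, and the higher cutoff alone would cost $1/12$. Yet this
lottery has zero rent. A downward bend in a low cutoff pays for an upward bend
in a high one.

\subsection{Any Number of States}

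In higher dimensions, curvature added in one place can also serve other
places. Say that $G$ \emph{spans} $\cP$ if $\cP$ lies in the closed convex
hull of the support of $G$. Full support is sufficient.

\begin{prop}[Rent is not local]\label{prop:nonlocal}
Let $d\ge2$, let $G$ span $\cP$, and fix $c_0\in(\underline\theta,\bar\theta)$.
For every $N$, there are finitely many small smooth functions $\chi_i$ with
disjoint compact supports such that
\[
\sum_i\Rent(c_0-\chi_i)>N\,\Rent\Bigl(c_0-\sum_i\chi_i\Bigr).
\]
\end{prop}

An integral of a local function of curvature would be additive over these
bends. We therefore replace curvature with the effect of information. A
\emph{split} $\pi$ is a finitely supported probability measure on $\cP$. Write
$\bar\pi$ for its mean, and define its charge by
\[
g_x(\pi):=\max_{a\in[0,1]}
\Bigl\{\int\Gamma_x(a,p)\,d\pi(p)-\Gamma_x(a,\bar\pi)\Bigr\}\ \ge0.
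\]

\begin{definition}[Learning process]
A \emph{learning process} for $G$ is a $\cP$-valued martingale
$(M_k,\mathcal F_k)_{k=0}^n$ on a finite probability space such that $M_0$ is
the mean of $G$ and $\E f(M_n)\le\int f\,dG$ for every convex $f:\cP\to\R$.
Set
\[
L_G(x):=\sup\ \E\sum_{k=0}^{n-1}
g_x\bigl(\operatorname{Law}(M_{k+1}\mid\mathcal F_k)\bigr),
\]
where the supremum is over learning processes of all lengths.
\end{definition}

Such a process starts at the prior and ends with no more information than the
manager has.

\begin{theorem}[Rent with any number of states]\label{thm:many}
Let $x$ be any measurable rule that is nondecreasing in the stake.
\begin{enumerate}
\item[(a)] If $G$ spans $\cP$, then $\Rent(x)=L_G(x)$ in $[0,\infty]$. When
this value is finite, some feasible mechanism attains it.
\item[(b)] For every $G$,
\[
\Rent(x)=\inf_{\varepsilon,\,G'}\
\frac{L_{(1-\varepsilon)G+\varepsilon G'}(x)}{1-\varepsilon},
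\]
where $\varepsilon\in(0,1)$ and $G'$ ranges over laws with full support on
$\cP$.
\end{enumerate}
\end{theorem}

Each step of learning must raise the expected floor by at least its charge.
This gives the lower bound. For the converse, restrict attention to finitely
many forecasts. The multipliers on the incentive constraints then satisfy a
flow equation, and the flow describes a manager who learns in steps. Her
expected total charge equals the cost of the cheapest floor on that finite
set. Compactness extends the conclusion to all of $\cP$. Part (b) accounts for
constraints at forecasts that no learning process for $G$ can reach.

\paragraph{Several projects.}
Let the decision lie in a compact convex set $X\subset\R^m$ containing $0$,
let $\Theta\subset\R^m$ be compact and convex, and let the manager receive
$\theta\cdot x$. Truthful stake reports require $x(\cdot,p)$ to be a selection
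of subgradients of a convex function $A_x(\cdot,p)$. Integration along
segments determines this function once its minimum is set to zero. Define the
floor as $\min_\theta U(\theta,p)$, and let $a$ range over $X$. The proofs of
Lemma~\ref{lem:impl} and Theorems~\ref{thm:two} and~\ref{thm:many} then apply
unchanged.

\section{The Cost of Restricting to Cutoffs}\label{sec:cutoffs}

We return to a single project. A \emph{cutoff mechanism} is a feasible
mechanism with $x\in\{0,1\}$. By monotonicity, these are the cutoff rules with
any treatment of the marginal stake. Let $\Pcut$ and $\Pall$ be the profit
suprema over cutoff mechanisms and over all feasible mechanisms.

It helps to think of the firm as selling the project. A type's \emph{surplus}
is $s=\theta+V(p)$. A report $r$ selects the \emph{offer} $(x(r),\psi_r)$,
whose \emph{price}
\[
\psi_r(q):=x(r)V(q)+q\cdot t(r)
\]
is the firm's total expected earnings at forecast $q$. The manager's utility
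from an offer $(a,\psi)$ is $as-\psi(p)$. Every affine function is a possible
price. A finite menu that includes the null offer $(0,0)$ defines a feasible
mechanism.

\subsection{Cutoffs Have No Profit Guarantee}

Call $H$ a \emph{smooth product law} if the stake and forecast are independent
and have smooth densities that are bounded above and away from zero on
$\Theta$ and $\cP$. With two states, such laws satisfy Cowgill's support and
density assumptions.

\begin{theorem}[Unbounded gain from lotteries]\label{thm:gap}
Let there be two states, with $\cP=(0,1)$, $V(p)=2p-1$, and $\Theta=[-1,1]$.
For every $\gamma>0$, there is a smooth product law under which
$\Pcut<\gamma\,\Pall$. The better contract can be a finite menu with approval
probabilities $0$, $\frac12$, and $1$.
\end{theorem}

A cutoff mechanism amounts to a price schedule that is concave in the
forecast. The example has three groups of managers. Pessimists accept only
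negative prices, and optimists accept positive ones. Their contributions
cancel when the schedule is linear, but a bend between them is expensive. The
third group lies between the other two, and the firm can serve it well only
with a schedule that bends. Lotteries resolve the conflict. The firm bends the
price of a one-half chance of approval and keeps the price of certain approval
linear. The densities in the example are very uneven, so the theorem concerns
guarantees rather than typical magnitudes.

\subsection{Loss-Free Contracts}

\begin{definition}[Loss-free mechanism]
A feasible mechanism is \emph{loss-free} if $\psi_r(q)\ge0$ for every report
$r$ and every $q\in\cP$. Let $\Plf$ be the profit supremum over these
mechanisms.
\end{definition}

When $\cP$ is the whole open simplex, the condition is
$x(r)v(\omega)+t(r,\omega)\ge0$ in every state. When $v=0$ as well, it says
that the firm never pays the manager.

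\begin{theorem}[Sharp guarantee]\label{thm:e}
\leavevmode
\begin{enumerate}
\item[(a)] In every environment, for every loss-free mechanism, some loss-free
cutoff mechanism earns at least $1/e$ of its profit. In particular,
$\Pcut\ge\Plf/e$.
\item[(b)] For every $\gamma>1/e$, there is an environment with three states,
a disc of forecasts, and a smooth product law in which $\Pcut<\gamma\,\Plf$.
The forecast set can instead be the whole open simplex if the number of states
may depend on $\gamma$.
\end{enumerate}
\end{theorem}

For the guarantee, fix $a\in(0,1)$. At each forecast, find the largest surplus
at which the original mechanism leaves the manager at most the share $a$ of
it. Without losses, this level is concave in the forecast, so any positive
multiple is a valid price schedule. The firm posts $1/e$ times this level.
Averaged over uniform $a$, it collects at least $1/e$ of its original earnings
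from every type. The construction does not use the type distribution.

\section{Conclusion}

The rent of an approval rule is determined by its cumulative cutoffs. With two
states, the firm pays for their largest curvature at each forecast. With more
states, it pays for the most expensive path by which the manager could have
learned.

Cutoffs alone may capture almost none of the available profit. They capture at
least $1/e$ of what a loss-free contract can earn, and this share is exact for
every number of states from three upward when the forecast set is
unrestricted. We do not know whether a larger share holds with two states.

\appendix
\section*{Appendix: Reading Guide}

Appendix~\ref{app:rent} proves the rent formulas.
Appendix~\ref{app:profit} proves the profit comparisons and can be read on its
own. Both of its counterexamples are built from finitely many types.
Lemma~\ref{lem:embed} converts them into smooth product laws.

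\section{The Rent Formulas}\label{app:rent}

\subsection{Proof of Lemma~\ref{lem:impl}}

In a feasible mechanism, $U=R+A_x$ is nonnegative. It is also jointly convex,
being a supremum of affine functions. Hence
\[
R(p)-\Gamma_x(a,p)=\min_{\theta\in\Theta}\{U(\theta,p)-a\theta\}
\]
is convex in $p$, and $R$ is admissible.

Conversely, let $R$ be admissible and put $f(a,p)=R(p)-\Gamma_x(a,p)$. This
function is convex in $p$ and uniformly Lipschitz in $a$, so it is jointly
continuous. Its least-norm subgradient in $p$, denoted $\beta(a,p)$, is
therefore Borel. For the report $r=(\theta,p)$, set $a=x(r)$ and choose $t(r)$
so that, on the simplex,
\[
-q\cdot t(r)=f(a,p)+\beta(a,p)\cdot(q-p).
\]
A type $(\theta',q)$ who makes this report obtains at most
\[
a\theta'+f(a,q)\le R(q)+A_x(\theta',q),
\]
by \eqref{eq:Gamma}. Both bounds are attained when $(\theta',q)=r$, because $a$
is a subgradient of $A_x(\cdot,p)$ at $\theta$. Truthful utility is thus
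$R+A_x\ge0$, and no report gives more. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

The set function \eqref{eq:kappa} is a measure. To see this, let $E$ be a
countable disjoint union of sets $E^n$. Intersecting a partition of $E$ with
each $E^n$ gives $\kappa_x(E)\le\sum_n\kappa_x(E^n)$. Joining partitions of
finitely many $E^n$ gives the reverse inequality. By construction, $\kappa_x$
is the least measure that dominates every $(D^2\Gamma_x(a,\cdot))_+$.

Let $R$ be admissible. Each
$\Gamma_x(a,\cdot)=R-(R-\Gamma_x(a,\cdot))$ is a difference of convex
functions. The locally finite measure $D^2R$ is nonnegative and dominates
$D^2\Gamma_x(a,\cdot)$, so it dominates the positive part. Therefore
$D^2R\ge\kappa_x$, and $\kappa_x$ is locally finite. Taylor's formula for a
convex function reads
\[
R(p)=R(\mu)+R'_-(\mu)(p-\mu)+\int K_\mu(p,z)\,d(D^2R)(z).
\]
Integrate against $G$. The linear term vanishes, and Tonelli's theorem gives
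\[
\int R\,dG=R(\mu)+\int J_G\,d(D^2R)\ge\int J_G\,d\kappa_x.
\]

Conversely, suppose the two stated conditions hold. The kernel
$K_\mu(p,\cdot)$ vanishes outside the compact interval between $p$ and $\mu$,
so $R^x$ is finite. Each $K_\mu(\cdot,z)$ is nonnegative and convex, with
second derivative $\delta_z$. Thus $R^x$ is nonnegative and convex, with
$D^2R^x=\kappa_x$. Each $R^x-\Gamma_x(a,\cdot)$ is continuous and has a
nonnegative second distributional derivative, so it is convex. Hence $R^x$ is
admissible, and $\int R^x\,dG=\int J_G\,d\kappa_x$ by Tonelli's theorem.
Lemma~\ref{lem:impl} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:many}}

Write $L=L_G(x)$. A function $R:\cP\to[0,\infty)$ is admissible exactly when
\begin{equation}\label{eq:split}
\int R\,d\pi-R(\bar\pi)\ge g_x(\pi)\qquad\text{for every split }\pi.
\end{equation}

\emph{1. The lower bound.}
Summing \eqref{eq:split} along a learning process bounds its expected total
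charge by $\E R(M_n)-R(\mu)\le\int R\,dG$. Hence $L\le\Rent(x)$. For part (a),
it remains to find an admissible $R$ with $\int R\,dG\le L$ when $L<\infty$.

Take successively finer finite Borel partitions of $\cP$, the $n$th with cells
of diameter at most $1/n$. For $p\sim G$, let $p_n$ be the conditional mean of
$p$ given its cell, and let $\nu_n$ be the law of $p_n$. Convexity of $\cP$
gives $p_n\in\cP$. Also $|p_n-p|\le1/n$ almost surely, and
$\int f\,d\nu_n\le\int f\,dG$ for convex $f$.

\medskip
\emph{2. A finite problem.}
Fix $n$ and a finite set $S\subset\cP$ containing $\mu$ and the supports of
$\nu_1,\dots,\nu_n$. We claim that some $R:S\to[0,\infty)$ satisfies
\eqref{eq:split} for all splits with support and mean in $S$, and satisfies
\begin{equation}\label{eq:budget}
\int R\,d\nu_j\le L\qquad\text{for all }j\le n.
\end{equation}

Minimize $\int R\,d\nu_n-R(\mu)$ over $R\in\R^S$ subject to those split
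inequalities. For each $q\in S$, the splits on $S$ with mean $q$ form a
polytope on which $g_x$ is convex. It is enough to impose the inequalities at
its vertices other than $\delta_q$, so this is a finite linear program. A large
multiple of $|q|^2$ is feasible. The objective is nonnegative on the feasible
set because $\nu_n$ is a split with mean $\mu$. By linear programming duality,
the value is $\sum_\pi y_\pi g_x(\pi)$ for multipliers $y_\pi\ge0$ satisfying
\[
\sum_\pi y_\pi(\pi-\delta_{\bar\pi})=\nu_n-\delta_\mu.
\]
Rewrite this equation as
\begin{equation}\label{eq:flow}
m(q):=\nu_n(q)+\sum_{\pi:\,\bar\pi=q}y_\pi
=\delta_\mu(q)+\sum_\pi y_\pi\,\pi(q).
\end{equation}

Define a Markov chain on $\{m>0\}$, started at $\mu$. At $q$, it stops with
probability $\nu_n(q)/m(q)$. It selects each split $\pi$ with mean $q$ with
probability $y_\pi/m(q)$, and then moves according to $\pi$. By
\eqref{eq:flow}, it stays in $\{m>0\}$, and its substochastic transition
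matrix $Q$ satisfies $m=\delta_\mu+mQ$.

The chain stops almost surely from every starting point. Otherwise it would
have a closed class in which it never stops. A point of that class maximizing
$|q|^2$ would be the mean of a nondegenerate split within the class, which is
impossible. Thus $Q^k\to0$ and $m=\sum_{k\ge0}\delta_\mu Q^k$. So $m(q)$ is
the expected number of visits to $q$. The chain uses $\pi$ an expected $y_\pi$
times, and it stops with law $\nu_n$.

Freeze the chain when it stops. Let $\mathcal F_k$ record its history and its
choice of the next split. This gives a bounded martingale whose limit has law
$\nu_n$. By Jensen's inequality, each finite truncation is a learning process.
The expected charges of these truncations increase to
$\sum_\pi y_\pi g_x(\pi)$. The value of the linear program is therefore at
most $L$.

Let $R$ solve the program. Its convex envelope on $\conv S$ is polyhedral and,
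by \eqref{eq:split}, equals $R(\mu)$ at $\mu$. Subtract from $R$ an affine
function that supports this envelope at $\mu$. The constraints and the
objective are unchanged, and now $R\ge0$ and $R(\mu)=0$. This gives
\eqref{eq:budget} for $j=n$. For $j<n$, the law of $p_n$ given the $j$th cell
is a split with mean $p_j$, so $\int R\,d\nu_j\le\int R\,d\nu_n$.

\medskip
\emph{3. Pointwise bounds.}
Suppose $G$ spans $\cP$. Then each $q\in\cP$ lies in the convex hull of the
support of some $\nu_{n(q)}$. If not, separation gives unit vectors $u_n$
parallel to $\cP$ with $u_n\cdot(p_n-q)\le0$ almost surely. A limit point $u$
satisfies $u\cdot(p-q)\le0$ almost surely. By spanning, this inequality holds
throughout $\cP$, contradicting its openness.

Thus $q$ is the mean of a split $\pi_q\le C_q\nu_{n(q)}$, for some finite
$C_q$. If $q\in S$ and $n\ge n(q)$, the function from step 2 satisfies
\begin{equation}\label{eq:point}
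0\le R(q)\le\int R\,d\pi_q\le C_q\int R\,d\nu_{n(q)}\le C_qL.
\end{equation}

\medskip
\emph{4. A floor on the whole domain.}
The product $\prod_{q\in\cP}[0,C_qL]$ is compact. Each inequality
\eqref{eq:split}, and each inequality $\int R\,d\nu_j\le L$, defines a closed
subset and involves finitely many coordinates. Any finite collection of these
inequalities has a solution in the product. Indeed, let $S_0$ be the set of
coordinates involved. Apply step 2 with $S\supseteq S_0$ and with $n$ larger
than all the indices $j$ and all $n(q)$ for $q\in S_0$. Keep the resulting
values on $S_0$, which obey \eqref{eq:point}, and use zero elsewhere.

By compactness, one function $R$ satisfies all the inequalities. It is
admissible, hence convex and continuous on $\cP$. Fatou's lemma gives
$\int R\,dG\le\liminf_n\E R(p_n)\le L$. With Lemma~\ref{lem:impl}, this
proves (a).

\medskip
\emph{5. Arbitrary forecast laws.}
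Admissibility does not depend on $G$. By (a), the quotient in (b) is the
infimum of
\[
\int R\,dG+\frac{\varepsilon}{1-\varepsilon}\int R\,dG'
\]
over admissible $R$. It is therefore at least $\Rent(x)$. Given an admissible
$R$, choose $G'$ to put positive weights on a countable dense set, decreasing
fast enough that $\int R\,dG'<\infty$. Letting $\varepsilon\downarrow0$ gives
the reverse inequality. \qed

\subsection{Proof of Proposition~\ref{prop:nonlocal}}

Choose a simplex in $\cP$ containing the ball of radius $2r$ around $\mu$, for
some $r>0$. Apply step 3 above to its vertices. This gives a constant $C$ such
that every nonnegative convex $R$ satisfies $R\le C\int R\,dG$ on the ball.

Fix a smooth $\chi$ supported in the open unit ball, with $\chi(0)=1$. For
small $\varepsilon<r$, choose points $q_i$ within distance $r$ of $\mu$ and at
least $3\varepsilon$ apart. Their number can be of order $\varepsilon^{-d}$.
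Set $\chi_i(p)=\varepsilon^2\chi((p-q_i)/\varepsilon)$.

The Hessian of $\sum_i\chi_i$ is bounded independently of $\varepsilon$. A
fixed multiple of $|p-\mu|^2$ is therefore admissible for $c_0-\sum_i\chi_i$,
and the rent of this cutoff stays bounded.

Now let $R$ be admissible for $c_0-\chi_i$. Fix a unit vector $u$ parallel to
$\cP$, and put
\[
f(z)=R(q_i+zu)+R(q_i-zu)-2R(q_i).
\]
Convexity of $R+\chi_i$ gives $f(\varepsilon)\ge2\varepsilon^2$. Since $f$ is
convex and $f(0)=0$, we have $2r\varepsilon\le f(r)\le2C\int R\,dG$. Each bend
alone thus costs at least $r\varepsilon/C$. The sum of these costs is at least
of order $\varepsilon^{1-d}$, which diverges as $\varepsilon\downarrow0$. \qed

\section{The Profit Comparisons}\label{app:profit}

\subsection{From Finitely Many Types to Smooth Product Laws}

An \emph{instance} is a finite list of surpluses $s_i\ge0$, forecasts
$p_i\in\overline{\cP}$, and weights $w_i>0$. Let $\rho(k,s)=k\,\one\{k\le s\}$
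be the earnings from posting the price $k\in\R$ to a type with surplus $s$.
Define
\[
\mathcal C:=\sup\Bigl\{\sum_i w_i\,\rho(k(p_i),s_i):
\ k:\conv\{p_i\}\to\R\text{ concave}\Bigr\}.
\]
Consider also a finite menu made of the null offer and offers with positive
approval probability. Let $\mathcal M$ be its weighted earnings on the
instance, with ties broken against the firm.

\begin{lemma}\label{lem:embed}
Suppose the numbers $-V(p_i)$ are distinct and interior to $\Theta$. For every
$\eta>0$, there are a smooth product law and constants $\varepsilon,Z>0$ such
that $\Pcut\le Z(\mathcal C+\eta)$, while the menu with prices multiplied by
$\varepsilon$ earns at least $Z(\mathcal M-\eta)$.
\end{lemma}

\begin{proof}
\emph{1. Earnings under a cutoff.}
Any feasible mechanism earns $xs-U\le s_+$ from a type with surplus $s$. One
that never approves earns at most $0\le\mathcal C$. For any other cutoff
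mechanism, set $k(q)=\inf\{\psi_r(q):x(r)=1\}$. This function is concave. It
is finite because
$\psi_r(q)\ge\underline\theta+V(q)-U(\underline\theta,q)$ whenever $x(r)=1$.

An approved type pays $k(p)\le s$. A rejected type yields
$-U\le\min\{0,k(p)-s\}$. So a type with $s\ge0$ yields at most $\rho(k(p),s)$.
We also use the following inequality, which is immediate on separating
$k\le s+\delta$ from $k>s+\delta$:
\begin{equation}\label{eq:shift}
\rho(k,s')\le\delta+\rho(k-\delta,s)
\qquad\text{whenever }0\le s\le s'\le s+\delta.
\end{equation}

\emph{2. Independence.}
Order the types so that $V(p_i)$ increases with $i$. Put weight $B^j$ on the
stake $\theta_j=\varepsilon s_j-V(p_j)$ and weight $w_iB^{-i}$ on the forecast
$p_i$, where $B>1$. Under the product measure, $(\theta_j,p_i)$ has weight
$w_iB^{j-i}$ and surplus
\[
\varepsilon s_j+V(p_i)-V(p_j).
\]
Fix $\varepsilon$ small enough that each $\theta_j$ is interior to $\Theta$,
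and that each pair with $j>i$ has negative surplus and strictly prefers the
null offer in the scaled menu. Pairs with $j=i$ reproduce the instance at
scale $\varepsilon$. Pairs with $j<i$ have total weight $O(1/B)$.

\emph{3. Smoothing.}
Let $\ell=\max v-\min v$. Take independent $\xi$ and $u$ with smooth densities
compactly supported in $(\ell,\ell+1)$ and in $\cP$. For small $\zeta>0$,
replace $\theta_j$ by $\theta_j+\zeta\xi$ and $p_i$ by
$(1-\zeta)p_i+\zeta u\in\cP$. The measure remains a product and now has smooth
densities. Each surplus rises by an amount between $0$ and
$\delta=\zeta(2\ell+1)$.

For small $\zeta$, pairs with $j>i$ contribute zero under the scaled menu and
at most zero under any cutoff mechanism. Pairs with $j<i$ contribute at least
$-O(1/B)$ under the menu and at most $O(1/B)$ under any cutoff mechanism.

Consider the pairs with $j=i$. For small $\zeta$, they choose only offers that
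were best before smoothing. The scaled menu earns at least
$\varepsilon\mathcal M-O(\zeta)$ from them. For a cutoff mechanism and a fixed
value of $u$, the function
\[
q\longmapsto\frac{k((1-\zeta)q+\zeta u)-\delta}{\varepsilon}
\]
is concave on $\conv\{p_i\}$. By step 1 and \eqref{eq:shift}, the mechanism
earns at most $\varepsilon\mathcal C+\delta\sum_iw_i$ from them.

Choose $B$ large and $\zeta$ small, so that the total error in each bound is
below $\varepsilon\eta/2$. Then add a positive constant to each marginal
density. Earnings per type are uniformly bounded above, and are bounded below
under the menu. A small enough constant therefore adds an error below
$\varepsilon\eta/2$. Normalize the product measure, and let $Z$ be
$\varepsilon$ divided by its total mass.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Use $y=2p-1=V(p)$ as the forecast coordinate. Fix an integer $m\ge1$, and set
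$N=2^{m+1}$ and $\delta=4^{-m}2^{-N-2}$. The instance is
\[
\begin{array}{lccc}
\text{Group}&\text{Forecast}&\text{Surplus}&\text{Weight}\\ \hline
\text{Pessimist}&-1/2&0&2N\\
\text{Middle, }j=1,\dots,m&z_j=4^j\delta&s_j=2^j\delta&1/s_j\\
\text{Optimist, }i=1,\dots,N&y_i=2^{-i}&2y_i&1/y_i
\end{array}
\]
The choice of $\delta$ gives $z_m<y_N$ and
\begin{equation}\label{eq:small}
s_m\Bigl(2N+\sum_{i=1}^N\frac1{y_i}\Bigr)\le1.
\end{equation}

\emph{1. A menu with $\mathcal M=m/4$.}
Offer the null option, certain approval at price $y$, and, for each
$l=1,\dots,m$, approval with probability $\frac12$ at price
\[
\psi_l(y)=\tfrac18(2^l\delta+2^{-l}y).
\]
The pessimist gets $\frac12$ from certain approval and less than $\frac1{16}$
from any lottery. She contributes $-N$. Optimist $i$ gets $y_i$ from certain
approval and $y_i-\psi_l(y_i)<y_i$ from lottery $l$. The optimists contribute
$N$ in total.

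Middle type $j$ rejects certain approval because $s_j<z_j$. Lottery $l$ costs
her $s_j(2^{l-j}+2^{j-l})/8$, which is uniquely minimized at $l=j$. She pays
$s_j/4$ and keeps $s_j/4>0$. The middle group contributes $m/4$.

\medskip
\emph{2. Concave prices give $\mathcal C\le8$.}
Let $k$ be concave on $[-\frac12,\frac12]$. Say that a type \emph{pays} if her
price is positive and at most her surplus. Types who do not pay contribute at
most zero. The pessimist contributes $-2N\lambda$, where
$\lambda=(-k(-\frac12))_+$.

Suppose first that no middle type pays. If no optimist pays either, the total
is at most zero. Otherwise, let $y^*$ be the lowest forecast of a paying
optimist. For $y\in[y^*,\frac12]$, concavity gives
\[
k(y)\le k(y^*)+(y-y^*)\frac{k(y^*)+\lambda}{y^*+1/2}
\le2k(y^*)+2\lambda y\le4y^*+2\lambda y.
\]
The optimists contribute at most
$\sum_{y_i\ge y^*}(4y^*/y_i+2\lambda)\le8+2N\lambda$. The total is at most $8$.

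Suppose instead that $j_0\le j_1$ are the lowest and highest paying middle
types. Let $\sigma\ge\tau\ge0$ be the positive parts of the right derivatives
of $k$ at $z_{j_0}$ and $z_{j_1}$. The supporting lines at these points give
\[
\min\{k(-\tfrac12),0\}\le s_m-\sigma/2,\qquad k(y_i)\le s_m+\tau y_i.
\]
By \eqref{eq:small}, the pessimist and optimists together contribute at most
$1-N(\sigma-\tau)$.

If $j_0=j_1$, the middle group contributes at most $1$, and the total is at
most $2$. If $j_0<j_1$, concavity gives
\[
\tau\le\frac{s_{j_1}}{z_{j_1}-z_{j_0}}\le\tfrac43\,2^{-j_1}.
\]
Also $k(z_j)\le s_{j_0}+\sigma z_j$ for $j\ge j_0$. The middle group therefore
contributes at most
\[
\sum_{j=j_0}^{j_1}(2^{j_0-j}+\sigma2^j)
\le2+\tau2^{j_1+1}+(\sigma-\tau)2^{j_1+1}
\le2+\tfrac83+N(\sigma-\tau).
\]
The total is at most $17/3$.

\medskip
\emph{3. Conclusion.}
The forecasts are distinct and lie in $[-\frac12,\frac12]$, so
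Lemma~\ref{lem:embed} applies. With $\eta=1$, it gives $\Pcut\le9Z$ and
$\Pall\ge Z(m/4-1)$. Take $m$ large. \qed

\subsection{Proof of Theorem~\ref{thm:e}(a)}

\emph{1. A family of cutoff mechanisms.}
Fix a loss-free mechanism. For $a\in(0,1)$, define
\[
k_a(q):=\inf\Bigl\{\frac{\psi_r(q)}{x(r)-a}:x(r)>a\Bigr\}\in[0,\infty].
\]
Let $\bar s>0$ exceed every surplus. The schedule
$\hat k_a=\min\{k_a/e,\bar s\}$ is finite, nonnegative, and concave. Approve a
report $(\theta,p)$ when $\theta+V(p)\ge\hat k_a(p)$. As its price, use the
supporting affine function of $\hat k_a$ at $p$ with least-norm slope. Give all
other reports the null offer.

Each supporting function lies above $\hat k_a\ge0$ on $\cP$. No report gives a
type more than $(s-\hat k_a(p))_+$, and the truthful report gives exactly this
amount. We thus have a loss-free cutoff mechanism. It earns
$(k_a(p)/e)\,\one\{k_a(p)\le es\}$ from a type with surplus $s$ and forecast
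$p$.

\medskip
\emph{2. Earnings from one type.}
Suppose this type originally receives approval probability $b$ and pays the
price $\psi$. Then $0\le\psi\le bs$. We show that her new price, averaged over
uniform $a$, yields at least $\psi/e$. We may assume $s>0$, since otherwise
$\psi=0$. For $z>0$, let
\[
u(z)=\sup_r\bigl(x(r)z-\psi_r(p)\bigr)_+,\qquad F(z)=u(z)/z.
\]
The function $u$ is convex. Feasibility gives $u(s)=bs-\psi$ and
$b\in\partial u(s)$. Since prices are nonnegative, $F$ is nondecreasing and
takes values in $[0,1]$. It is also locally Lipschitz.

The inequality $a<F(z)$ holds exactly when $\psi_r(p)<(x(r)-a)z$ for some $r$.
Because $\psi_r(p)\ge0$, such an $r$ has $x(r)>a$. Hence
\begin{equation}\label{eq:cdf}
k_a(p)<z\iff a<F(z).
\end{equation}
For uniform $a$, the variable $k_a(p)$ thus has density $F'$ on $(0,\infty)$.
For almost every $z>s$, convexity of $u$ gives
\[
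z^2F'(z)=zu'(z)-u(z)\ge su'(z)-u(s)\ge sb-u(s)=\psi.
\]
Average earnings from this type are therefore at least
\[
\frac1e\int_s^{es}zF'(z)\,dz\ge\frac\psi e\int_s^{es}\frac{dz}z=\frac\psi e.
\]

\emph{3. Averaging.}
For fixed $z$, the value $F(z)$ is convex and hence continuous in $p$. By
\eqref{eq:cdf}, $k_a(p)$ is jointly measurable in $(a,p)$. Tonelli's theorem
shows that the average profit of these cutoff mechanisms is at least $1/e$ of
the original profit. Some $a$ does at least as well as the average. \qed

\subsection{Proof of Theorem~\ref{thm:e}(b)}

\emph{1. Geometry.}
Fix $n\ge3$. We need points $q_1,\dots,q_n\in\overline{\cP}$ and affine
functions $f_1,\dots,f_n\ge0$ on $\cP$ such that
\[
f_b(q_b)=0,\qquad f_b(q_c)>0\ \text{ for }c\ne b,\qquad\sum_cf_b(q_c)=1.
\]
If $\cP$ is a disc, take distinct boundary points $q_b$ and let $f_b$ vanish on
the tangent at $q_b$. A disc fits in the simplex for any number of states from
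three upward. If $\cP$ is the open simplex on $n$ states, let $q_b$ be uniform
on the states other than $b$, and let $f_b$ be the probability of state $b$.

Put $\Lambda=1/\min_{b\ne c}f_b(q_c)$ and fix $M>(1+\Lambda)n^3$. For nonzero
$\xi\in\R_+^n$, write $|\xi|=\sum_c\xi_c$ and $p(\xi)=\sum_c\xi_cq_c/|\xi|$.

\medskip
\emph{2. Interval types.}
For each integer interval $[i,j]\subseteq[1,n]$, with length $\ell=j-i+1$, let
\[
\xi^{ij}=M^{-j}(1,\dots,1)+\Lambda M^{-i}\mathbf e_j,
\]
where $\mathbf e_j$ is the $j$th unit vector. Introduce a type with forecast
$p(\xi^{ij})$, surplus $n/(\ell|\xi^{ij}|)$, and weight $|\xi^{ij}|/\ell$. In
steps 3 and 4, we multiply this type's surplus and prices by $|\xi^{ij}|$ and
divide her weight by the same number. Choices and weighted earnings are
unchanged. She then has surplus $n/\ell$ and weight $1/\ell$. Write
$h_n=\sum_{\ell=1}^n1/\ell$.

\medskip
\emph{3. A loss-free menu.}
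Let $\tau=1-1/n$. Besides the null offer, offer approval probability $b/n$ at
price $\tau M^bf_b$, for $b=1,\dots,n$. Type $[i,j]$ values offer $b$ at
$b/\ell$ and faces the price
\[
\tau\bigl(M^{b-j}+\Lambda M^{b-i}f_b(q_j)\bigr).
\]
Offer $j$ costs $\tau$ and gives utility $j/\ell-\tau>0$. An offer $b<i$ gives
at most $(i-1)/\ell=j/\ell-1$. An offer with $i\le b<j$ costs at least $\tau$
and is worth less than offer $j$. An offer $b>j$ costs at least $\tau M>n$ and
gives negative utility. She therefore chooses $j$. The menu earns
\begin{equation}\label{eq:menu}
\tau\sum_{\ell=1}^n\frac{n-\ell+1}{\ell}\ge(n-1)(h_n-1)
\end{equation}
from the interval types.

\medskip
\emph{4. Nonnegative concave prices.}
Let $k\ge0$ be concave on $\conv\{q_c\}$. The rescaled price
$\tilde k(\xi)=|\xi|\,k(p(\xi))$ is homogeneous, superadditive, and
nonnegative. It is therefore nondecreasing in each coordinate of $\xi$.

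Call $[i,j]$ \emph{active} if $n^{-2}\le\tilde k(\xi^{ij})\le n/\ell$. There
are at most $n^2$ intervals, so the inactive ones contribute at most $1$. If
$j<i'$, then, coordinate by coordinate,
\[
\xi^{ij}\ge M^{-j}(1,\dots,1)\ge\frac{M}{1+\Lambda}\,\xi^{i'j'}.
\]
If $[i',j']$ is active, this forces $\tilde k(\xi^{ij})>n$, so $[i,j]$ is
inactive. Active intervals thus intersect pairwise. They consequently share an
integer point $b_0$.

Fix a right endpoint $j\ge b_0$ of some active interval, and put $r=j-b_0+1$.
Active intervals ending at $j$ have length at least $r$. Let $\ell^*$ be the
largest of their lengths. The vector $\xi^{ij}$ increases with the length, so
all their prices are at most $n/\ell^*$. Together they contribute at most
\[
\frac n{\ell^*}\sum_{\ell=r}^{\ell^*}\frac1\ell
\le\frac n{\ell^*}\Bigl(\frac1r+\ln\frac{\ell^*}r\Bigr)
\le\frac n{r^2}+\frac n{er}.
\]
The last step uses $(\ln z)/z\le1/e$. Summing over $r$ bounds earnings from
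the interval types by
\[
C_0:=1+2n+nh_n/e.
\]

\emph{5. Arbitrary concave prices.}
Return to the unscaled types. Let $s_0>0$ be the smallest surplus of an
interval type. At each $q_c$, add a type with surplus zero and weight
$C_0/s_0$. These types pay nonnegative prices under the menu, so
\eqref{eq:menu} remains a lower bound on $\mathcal M$.

Let $k$ be any concave function on $\conv\{q_c\}$, and put
$\lambda=\max_c(-k(q_c))_+$. The function
\[
k'=\frac{k+\lambda}{1+\lambda/s_0}
\]
is concave and nonnegative. For $s\ge s_0$, the inequality $k\le s$ implies
$k'\le s$. Hence $\rho(k,s)\le(1+\lambda/s_0)\rho(k',s)$. By step 4, the
interval types contribute at most $(1+\lambda/s_0)C_0$. The added types
contribute at most $-\lambda C_0/s_0$. Thus $\mathcal C\le C_0$.

\medskip
\emph{6. Conclusion.}
The forecast of $[i,j]$ lies strictly between the interior point
$n^{-1}\sum_cq_c$ and the boundary point $q_j$. Its position on that segment
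is strictly monotone in $\ell$. All forecasts in the instance are therefore
distinct. Choose $v$ so that $V$ separates them, and choose $\Theta$ wide
enough for Lemma~\ref{lem:embed}. The scaled menu is still loss-free. With
$\eta=1$ and $n$ large, the lemma gives
\[
\frac{\Pcut}{\Plf}\le\frac{2+2n+nh_n/e}{(n-1)(h_n-1)-1}.
\]
The right side tends to $1/e$ as $n\to\infty$. \qed

\end{document}
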